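\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\begin{document}

\title{Statistical conservation laws and time reversal in turbulent transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a passive field in a shell model, advected by a self-similar velocity with a finite correlation time. Arad {\it et al.} conjectured that the correlation functions of the forced problem are statistically preserved structures of the decaying one. For a class of Markov velocities, with no small parameter, we prove that the preserved structures are instead tied to the forced problem in the time-reversed flow. For reversible flows the conjectured integrals stay within constant factors of their initial values, at every order and uniformly in the diffusivity. The scaling exponents exist, are universal, and are anomalous at every order above two. We also construct an irreversible flow with exact Kolmogorov scaling for which the conjecture fails: the forced and decaying exponents differ, and the integrals drift as a power of time.
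\end{abstract}
\maketitle

A contaminant in a turbulent flow can be observed in two ways. One may release it once and watch it decay, or supply it continuously at large scales and measure a steady state. Arad, Biferale, Celani, Procaccia and Vergassola \cite{ABCPV} conjectured that the two experiments are linked, essentially whatever the velocity: projecting the decaying correlation functions on the forced ones should give constants of the motion. They supported this by simulating a shell model. In this Letter we decide the conjecture for their passive equation, driven by a class of Markov velocities with finite correlation time. The answer depends on a property that the conjecture does not mention, the behavior of the flow under time reversal.

\vskip 0.3cm
The field occupies the shells $n=0,\dots,M$ and obeys
\begin{equation}
\frac{d\phi_n}{dt}=i\big(h_{n+1}\phi_{n+1}+h_n^*\phi_{n-1}\big)-d_n\phi_n ,
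\qquad h_n=k_nu_n,\quad d_n=\kappa k_n^2,
\label{model}
\end{equation}
with $\phi_{-1}=\phi_{M+1}=0$ and $k_n=g^n$, $g>1$. We call $h_n$ the {\em link} $n$; it joins the shells $n-1$ and $n$. Fix $0<z<2$ and set $\gamma=g^z$. The turnover times are $\tau_n=\gamma^{-n}$, so the outer time is $1$. Kolmogorov scaling is $z=2/3$. The dissipative shell $N$ is the last one with $d_N\tau_N\le1$, and we take $\kappa\le1$ and $M\ge N$.

The velocity is
\begin{equation}
h_n(t)=\gamma^n\,w(\sigma_n(t)),
\label{velocity}
\end{equation}
where $w\not\equiv0$ is a complex function on a finite set of states. The $\sigma_n$ are independent stationary copies of one Markov chain on this set, the $n$th running at speed $\gamma^n$. We make two assumptions on the chain. It has a {\em rest} state $o$, with $w(o)=0$, and positive jump rates between $o$ and every other state, in both directions. It also has a symmetry $x\to-x$, an involution that fixes $o$, preserves the rates and changes the sign of $w$. Amplitudes and rates are otherwise arbitrary, so the ratio of correlation time to turnover time need not be small. The reversed flow $\tilde u(t)=-u(-t)$ belongs to the same class, and a tilde marks the quantities computed with it.

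In the {\em decaying} problem the field starts from the unit vector $e_m$ of shell $m$. Thus $\phi(t)=R(t)e_m$, where $R(t,s)$ is the propagator and $R(t)=R(t,0)$. In the {\em forced} problem a unit complex Gaussian white noise $f$ is added to the equation for $\phi_0$, and $\Phi$ denotes the stationary field. For real $q\ge2$ put
\begin{equation}
I_q(t)=\Big\langle\Big(\sum_n|\Phi_n|^2|\phi_n(t)|^2\Big)^{q/2}\Big\rangle ,
\label{I}
\end{equation}
where $\Phi$ and $\phi$ come from independent experiments. For $q=2,4,6$ these are the integrals measured in \cite{ABCPV}; their additional off-diagonal term vanishes here by symmetry.

Below, $c$ and $C$ are positive constants that may depend on $q,g,z$ and the chain, but never on $\kappa$, $M$, the time or the shell indices. We write $A\asymp B$ for $cB\le A\le CB$. We shall prove the following statements.

\vskip0.2cm
\noindent(i) There is a preserved structure, and it depends on the velocity. Let
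\begin{equation}
Z_q(\sigma,\psi)=\Gamma(1+\tfrac q2)\Big\langle\Big(\int_0^\infty|(R(s)\psi)_0|^2ds\Big)^{q/2}\Big\rangle_\sigma ,
\label{Z}
\end{equation}
where the chains start from $\sigma=(\sigma_1,\sigma_2,\dots)$. For $m\le N$, the quantity $J_q(t)=\av{Z_q(\sigma(t),\phi(t))}$ is nonincreasing, and
\begin{equation}
0\le1-J_q(t)/J_q(0)\le Ce^{-c\ln^2t},\qquad\tau_m\le t\le1 .
\label{J}
\end{equation}
The mean of $Z_q$ over $\sigma$ is $\langle|\tilde\Phi^\dagger\psi|^q\rangle$, the forced correlation function {\em of the reversed flow}.

\vskip0.2cm
\noindent(ii) There are forced exponents $\zeta_q$ and decay exponents $\eta_q$, related by $\zeta_q=\tilde\eta_q$, with the following property. For every $m$, once $\kappa$ is small enough, and for $\tau_m\le t\le1$,
\begin{equation}
\av{|\Phi_m|^q}\asymp k_m^{-\zeta_q},\qquad
\av{|\phi(t)|^q}\asymp\Big(\frac t{\tau_m}\Big)^{-\eta_q/z},\qquad
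\frac{I_q(t)}{I_q(0)}\asymp\Big(\frac t{\tau_m}\Big)^{(\zeta_q-\eta_q)/z}.
\label{laws}
\end{equation}
The same laws hold, with the same exponents and with constants depending on $f$, for any stationary forcing $f$ that is independent of the velocity and has $0<\av{|f|^q}<\infty$. Moreover $\zeta_2=\eta_2=z$. For every $q>2$ both exponents are strictly below the dimensional value $qz/2$. They are also at most $\frac12\log_gq+C$, with $C$ independent of $q$.

\vskip0.2cm
\noindent(iii) If $u(-t)$ has the statistics of $u(t)$, for instance if the chain obeys detailed balance, then at every order
\begin{equation}
I_q(t)\asymp I_q(0)\qquad\text{for all }\kappa\le1,\ m\le N,\ 0\le t\le1 .
\label{plateau}
\end{equation}
For $q=2$ this holds without reversibility. It cannot be improved to an equality: $I_2(t)/I_2(0)$ does not tend to $1$ uniformly on $[0,\tau_m]$ as $\kappa\to0$ and then $m\to\infty$.

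\vskip0.2cm
\noindent(iv) For every $q>2$ and every $z$ there are a shell ratio $g$ and a chain for which $\zeta_q<\eta_q$. In this flow $I_q$ decays as a power of time throughout the inertial range. In the reversed flow it grows as a power.

\vskip0.3cm
Let us place these statements among the earlier results. Preserved structures first appeared as the zero modes of the Kraichnan model, where the velocity is white in time and the correlation functions obey closed equations \cite{GK,CFKL,SS,BGK}. In that setting it is well known that forced correlations involve trajectories run backward in time, and that the direction does not matter for an incompressible flow \cite{FGV}. The duality in (i) is the shell version of this fact. Zero modes of white-noise shell models were studied in \cite{WB,BBW}. More recently, anomalous exponents of such a model were computed perturbatively under the hypothesis of hidden symmetry \cite{MT}.

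With a finite correlation time the equations do not close. The evidence for conservation laws has been numerical \cite{CV,ABCPV}, and corrections to the shell-model exponents were obtained by perturbation theory and simulation \cite{AM}. The closest work is that of Cohen, Gilbert and Procaccia \cite{CGP}. They fitted the second- and fourth-order propagators of (\ref{model}) by scaling forms centered on a shell that moves in time, and deduced the conjecture from those forms. Their moving shell reappears below. Their forms give the same exponent to the decay in time and to the small-scale tail, and (iv) shows that the identification of decaying and forced exponents can fail. In the continuum, Armstrong and Zahedi have proved anomalous scaling for steady solutions in a frozen flow of small Hurst exponent \cite{AZ}. We know of no earlier proof or disproof of the conjecture for a time-correlated flow.

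Our method is to show that the moments of the amplitude transmitted across a range of shells multiply, up to constants, when two ranges are joined. The strategy comes from the quasi-multiplicativity and separation lemmas of percolation and Brownian motion \cite{Kesten87,Lawler}. We also adapt a hypocoercive estimate in the spirit of \cite{DMS}, and Kesten's idea of inserting patterns \cite{Kesten63}. All the estimates are proved here.

\vskip0.3cm
We begin with notation and five elementary facts. Bars denote Euclidean and operator norms, $\|X\|_q=\av{|X|^q}^{1/q}$, and $\av{X;\cB}$ is the mean of $X$ times the indicator of the event $\cB$. The stationary law of the chains is $\pi$. Let $P_m$ project on the shells $\ge m$, and let $R^l$ be the propagator of the shells $l,\dots,M$ with link $l$ removed. Every $R^l$ is a contraction. It depends only on the links $>l$.

We allow any damping $d_n\ge0$ such that
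\begin{equation}
d_n\tau_n\le\Lambda\rho^{N-n}\quad(n\le N),\qquad d_n\tau_n\ge1/\Lambda\quad(n\ge N),
\label{damping}
\end{equation}
for fixed $\Lambda$ and $\rho<1$. This includes $\kappa k_n^2$. It also includes the {\em terminal} damping, in which $M=N$, $d_M=\gamma^{M+1}$ and all other $d_n$ vanish. After a rescaling of time, $R^l$ with $l\le N$ is again a system of this class.

First, the adjoint equation gives $R(t,s)^\dagger=\tilde R(-s,-t)$. Since $\Phi$ is Gaussian once the velocity is given,
\begin{equation}
\av{|\Phi^\dagger\psi|^q}=\Gamma(1+\tfrac q2)\Big\langle\Big(\int_0^\infty|(\tilde R(t)\psi)_0|^2dt\Big)^{q/2}\Big\rangle .
\label{duality}
\end{equation}
This uses only stationarity of the velocity, and it proves the last claim in (i).

Second, the norm of the field in the shells $<i$ grows at a rate of at most $|h_i\phi_i|$. Iterating this bound gives, for $j\le n$ and $0\le t-s\le2\tau_n$,
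\begin{equation}
|(1-P_{j+1})R^l(t,s)P_n|\le\omega_{n-j},\qquad\omega_k=(2\max|w|)^k\gamma^{-k(k-1)/2}.
\label{cone}
\end{equation}
If $j<n$ and $t-s\le\epsilon\tau_n$ with $\epsilon\le1$, there is an extra factor $\epsilon$. Note that $\sum_kC^k\omega_k<\infty$ for every $C$.

Third, Duhamel's formula for link $n>l$ reads
\begin{equation}
[R^l(t)-R^n(t)]P_n=i\int_0^tR^l(t,s)e_{n-1}\,h_n(s)\,e_n^\dagger R^n(s)\,ds .
\label{duhamel}
\end{equation}

Fourth, the {\em flip} $\sigma_n\to-\sigma_n$ conjugates the propagator by a change of sign of the shells $\ge n$. If link $n$ is at rest at some time, flipping only its future preserves probabilities.

Fifth, for $t>0$ the transition probability of link $j$, divided by $\pi$, is positive and equals $1+O(e^{-c\gamma^jt})$. Multiplying over the links, we find for any $a>0$ and any initial state
\begin{equation}
c(a)\,\pi\le\text{law of }(\sigma_j(t))_{j\ge n}\le C(a)\,\pi,\qquad t\ge a\tau_n .
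\label{mixing}
\end{equation}

\vskip0.3cm
The first step is to show that {\em the dissipation is anomalous and its form does not matter}. Let $R$ and $R'$ be driven by the same velocity, with dampings $d,d'$ and cutoffs $(N,M)$, $(N',M')$. Put $N_*=\min(N,N')$. For $0<\mu\le1$ and a fixed shell $j$, consider the matrix
\[
X(\sigma)=\int_0^\infty e^{-\mu t}\av{R(t)^\dagger e_je_j^\dagger R'(t)}_\sigma dt .
\]
Let $\cA=\sum_n\cA_n$ be the generator of the chains, and let $H,H'$ be the Hermitian matrices with $H_{n-1,n}=h_n$. Then
\begin{equation}
(\mu-\cA+d_a+d'_b)X_{ab}+i(HX-XH')_{ab}=\delta_{aj}\delta_{bj}.
\label{resolvent}
\end{equation}
Let $E_n$ average over $\sigma_n$, and put $V_n=\sum_{ab}\|X_{ab}-E_nX_{ab}\|_2^2$. Multiply (\ref{resolvent}) by $X_{ab}^*$, sum, average and take the real part. The terms with $H,H'$ drop out, and the Poincar\'e inequality of the finite chain gives
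\begin{equation}
\cD\equiv\sum_n\gamma^nV_n+\sum_{ab}(d_a+d_b')\|X_{ab}\|_2^2\le C\|X_{jj}\|_2 .
\label{energy}
\end{equation}

Now take the entry $(n-1,n)$ of (\ref{resolvent}), with $1\le n\le N_*$. Multiply it by $w^*(\sigma_n)$ and apply $E_{\ge n}$, the average over all $\sigma_i$ with $i\ge n$. The generators $\cA_i$ with $i>n$ disappear. The terms containing $h_n$ give
\[
i\gamma^n\av{|w|^2}E_{\ge n}(X_{nn}-X_{n-1,n-1})+O(\gamma^nV_n^{1/2}).
\]
All the other terms have coefficients of size $O(\gamma^n)$. Since $E_nw=0$ and $\cA_nE_n=0$, they see only $X-E_nX$, and are $O(\gamma^nV_n^{1/2})$ in $\|\cdot\|_2$. The squared norm of $(1-E_{\ge n})X$ is at most $\sum_{i\ge n}V_i$, by independence. Hence
\[
\|X_{nn}-X_{n-1,n-1}\|_2\le C\sum_{i\ge n}V_i^{1/2}.
\]
At $n=N_*$ the damping gives $\gamma^n\|X_{nn}\|_2^2\le C\cD$. Summing the differences from there, and using Young's inequality for the resulting geometric convolution, we obtain
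\begin{equation}
\sum_{n\le N_*}\gamma^n\|X_{nn}\|_2^2\le C\cD .
\label{hardy}
\end{equation}

Take first $R'=R$. The damping then controls the shells beyond $N$ as well, so $\|X_{nn}\|_2^2\le C\tau_n\cD$ for all $n$. With (\ref{energy}) this gives $\cD\le C\tau_j$. Letting $\mu\to0$,
\begin{equation}
\int_0^\infty\av{|R_{jn}(t)|^2}dt\le C(\tau_j\tau_n)^{1/2}.
\label{green}
\end{equation}
Sum over $j$ and $n$. As $|R(t)|$ is nonincreasing, $\av{|R(t)|^2}\le C/t$. By (\ref{mixing}) there is then a fixed time at which $\av{|R(t)|^2}_\sigma\le1/2$ for all $\sigma$. The Markov property and rescaling give a constant $\beta>0$ with
\begin{equation}
\av{|R^l(t)|^q}_\sigma\le Ce^{-2\beta\gamma^lt}\qquad\text{for all }\sigma,\ l\le N,\ q\ge2 .
\label{flush}
\end{equation}

Take next $\mu=1$ and any two dampings, so that $\cD\le C$. An entry $X_{ab}$ with $\min(a,b)<\max(a,b)=n$ is odd under the flip of link $n$, so $E_nX_{ab}=0$. Therefore $r_n=\sum_{\max(a,b)=n}\|X_{ab}\|_2^2$ is at most $V_n+\|X_{nn}\|_2^2$, and $\sum_{n\le N_*}\gamma^nr_n\le C$. Let $X^\circ$ and $r_n^\circ$ correspond to the pair $(R,R)$. Subtract the two equations (\ref{resolvent}) and repeat the energy estimate on the block $a,b<l$. Only the boundary and damping terms survive:
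\[
\sum_{a,b<l}\|X_{ab}-X_{ab}^\circ\|_2^2\le C\gamma^l(r_l+r_{l-1}+r_l^\circ+r_{l-1}^\circ)+C\max_{n<l}(d_n+d_n').
\]
If $2L\le N_*$, some $l\in(L,2L]$ makes the first term at most $C/L$. Let $N_*\to\infty$ and then $L\to\infty$. We find $X_{nn}-X_{nn}^\circ\to0$, and the same holds for the pair $(R',R')$. Expanding the square, $\int_0^\infty e^{-t}\langle|R_{jn}-R'_{jn}|^2\rangle dt\to0$. These entries are bounded and uniformly Lipschitz in time, so
\begin{equation}
\|R_{jn}(t)-R'_{jn}(t)\|_q\to0\qquad\text{as }N,N'\to\infty .
\label{limit}
\end{equation}

\vskip0.3cm
The second step is {\em an upper bound on the transmission across shells}. For $l\le N$ and $m\ge l$ define
\begin{equation}
Y_{lm}(t)=|e_l^\dagger R^l(t)P_m|,\qquad
W(l,m)=\gamma^l\int_0^\infty e^{\beta\gamma^lt}\av{Y_{lm}(t)^q}dt .
\label{W}
\end{equation}
Clearly $W$ decreases with $m$, and $W(l,l)\asymp1$. Use (\ref{green}) up to the time at which $e^{\beta\gamma^lt}=\gamma^{k/4}$, and (\ref{flush}) afterwards. This gives
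\begin{equation}
W(l,l+k)\le C\gamma^{-k/4}.
\label{tail}
\end{equation}

Fix $\beta'$ with $\beta<\beta'<\beta\min(2,\gamma)$, and let $W'\ge W$ be (\ref{W}) with $\beta'$ in place of $\beta$. Let $l<n\le\min(m,N)$. Apply H\"older's inequality to (\ref{duhamel}), with the weight $e^{(\beta-\beta'/\gamma)\gamma^ns}$ on the $q$th power of the integrand. We get
\begin{gather}
W'(l,m)\le C\gamma^n\int_0^\infty e^{\beta\gamma^ns}\av{Y_{nm}(s)^q\,\Xi(s)}ds,\label{holder}\\
\Xi(s)=\gamma^l\int_s^\infty e^{\beta'\gamma^l(t-s)}|R^l_{l,n-1}(t,s)|^qdt .\nonumber
\end{gather}
The same bound holds for $W$, with $\beta$ in place of $\beta'$ in $\Xi$. For $n=l+1$, (\ref{flush}) bounds the conditional mean of $\Xi$ given the past, so
\begin{equation}
W'(l,m)\le CW(l+1,m).
\label{late}
\end{equation}

For general $n$ put $s'=s+\tau_{n-1}$. By (\ref{cone}), $|R^l_{l,n-1}(t,s)|\le\omega_{n-1-l}$ for $t\le s'$. For $t\ge s'$,
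\[
|R^l_{l,n-1}(t,s)|\le\sum_{j=l}^{n-1}\omega_{n-1-j}\,|e_l^\dagger R^l(t,s')P_j| .
\]
The factor $Y_{nm}(s)$ depends only on the links $>n$ before time $s$. Given these, the law of $\sigma(s')$ is at most $C\pi$, by (\ref{mixing}). Jensen's inequality for the sum over $j$ now yields
\begin{equation}
W(l,m)\le C\,W(n,m)\sum_{j=l}^{n-1}\omega_{n-1-j}W(l,j).
\label{upper}
\end{equation}
The times $t\le s'$ have been absorbed in the term $j=l$.

\vskip0.3cm
The third step is {\em a lower bound}. Here different paths through the shells might cancel, and we use the rest state to single one out. For $l\le m\le N$ let $\Omega_m$ be the event that links $m$ and $m+1$ are at rest at time $0$. (If $m=M$, link $m+1$ is a chain that acts on nothing.) Write $y_l(t)=R^l_{lm}(t)$ and define
\begin{equation}
G(l,m;T)=\gamma^l\int_0^T\av{|y_l(t)|^q;\Omega_m}dt,\qquad G(l,m)=G(l,m;2\tau_l-\tau_m).
\label{G}
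\end{equation}
Both are at most $W(l,m)$.

While link $n+1$ rests, $y_n$ changes only by the bounded damping. Let $T\le K\tau_n$. From any other state this link jumps to rest at a rate of at least $c\gamma^n$, and it stays there until $T$ with probability at least $c_K$. Decomposing according to the last such jump,
\[
\av{|y_n(T)|^q;\Omega_m,\sigma_{n+1}(T)=o}\ge c_K\gamma^n\int_0^T\av{|y_n(s)|^q;\Omega_m,\sigma_{n+1}(s)\ne o}ds .
\]
The left side also exceeds $c_K\av{|y_n(s)|^q;\Omega_m,\sigma_{n+1}(s)=o}$ for each $s\le T$. Together these give
\begin{equation}
\av{|y_n(T)|^q;\Omega_m,\sigma_{n+1}(T)=o}\ge c_K\,G(n,m;T).
\label{park}
\end{equation}

Now let $l<n\le m$ and $s=T+\delta$. Let $\cB$ be any event determined by the links $>n$ during $[0,T]$. Require link $n$ to rest during $[0,s]$ and link $n+1$ during $[T,s]$. Then $\psi=R^l(s)e_m$ lives on the shells $\ge n$, and $\psi_n=e^{-d_n\delta}y_n(T)$. In the sum
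\[
y_l(s+t)=R^l_{ln}(s+t,s)\psi_n+\sum_{j>n}R^l_{lj}(s+t,s)\psi_j ,
\]
flipping link $n+1$ after time $s$ changes the sign of the second term only. By convexity, dropping that term lowers the $q$th moment. At time $s$ the links $<n$ are stationary and independent of the conditioning. The links $>n+1$ have conditional law at least $c\pi$, by (\ref{mixing}). Therefore
\begin{equation}
\av{|y_l(s+t)|^q;\cB,\sigma_n(0)=o}\ge c\av{|R^l_{ln}(t)|^q;\Omega_n}\av{|y_n(T)|^q;\cB,\sigma_{n+1}(T)=o}.
\label{glue}
\end{equation}
Here $c$ is uniform as long as $T/\tau_n$, $\delta/\tau_n$ and $\tau_n/\delta$ are bounded. Take $\cB=\Omega_m$, or $\cB=\{\sigma_{m+1}(0)=o\}$ if $n=m$, and use (\ref{park}):
\begin{equation}
G(l,m;T'+T+\delta)\ge c\,G(l,n;T')\,G(n,m;T).
\label{lower}
\end{equation}

For any $a>0$ we have $G(n,n+1;a\tau_n)\ge c(a)$. It suffices that link $n+1$ leave rest for an active state while link $n+2$ stays at rest. So (\ref{lower}) lets us extend the range by one shell at either end, at the price of a constant factor and of any prescribed fraction of that shell's turnover time. With the time window chosen in (\ref{G}), this gives
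\begin{equation}
G(l,m+1)\ge c_0G(l,m),\qquad G(l-1,m)\ge c_0G(l,m),\qquad G(l,l)\ge c_0 .
\label{extend}
\end{equation}
If $\gamma^k\ge k+2$, then $k$ such extensions, each taking a time $\tau_l/k$, give
\begin{equation}
G(l,m;(k+1)\tau_l)\le C_k\,G(l-k,m).
\label{window}
\end{equation}

\vskip0.3cm
The fourth step shows that {\em the two bounds match}. Fix a large $k$, and let $\Theta$ be the maximum of $W(l,m)/G_*$, with $G_*=G(l-k,m+k)$, over $k\le l\le m\le N-k$. For $l=m$ this ratio is at most $C_k$. For $l<m$ we split $W(l,m)$ into three parts.

The times $t>k\tau_l$ contribute at most $e^{-(\beta'-\beta)k}W'(l,m)$. By (\ref{late}) and (\ref{extend}) this is at most $Ce^{-ck}\Theta G_*$.

At earlier times use $Y_{lm}^q\le2^qY_{l,m+k}^q+C_k\sum_{j=m}^{m+k-1}|R^l_{lj}|^q$. By (\ref{upper}) with $n=m$, (\ref{tail}) and (\ref{extend}), the first term contributes at most
\[
C\gamma^{-k/4}\sum_{j=l}^{m-1}\omega_{m-1-j}\,c_0^{-(m-j)}\,\Theta G_*\le C\gamma^{-k/4}\Theta G_* .
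\]

For each remaining term, start the evolution slightly earlier, at $-\epsilon\tau_j$. The vector $R^l(0,-\epsilon\tau_j)e_j-e_j$ has norm at most $C\epsilon$, and (\ref{cone}) controls its components in the shells $<j$. Hence
\[
|R^l_{lj}(t,-\epsilon\tau_j)-R^l_{lj}(t)|\le\Delta(t)\equiv C\epsilon\sum_{i=l}^j\omega_{j-i}Y_{li}(t).
\]
Both $R^l_{lj}(t)$ and $\Delta(t)$ depend only on positive times. Given these times, links $j$ and $j+1$ are at rest at $-\epsilon\tau_j$ with probability at least $c_\epsilon$. It follows that
\[
\av{|R^l_{lj}(t)|^q}\le C_\epsilon\av{|R^l_{lj}(t+\epsilon\tau_j)|^q;\Omega_j}+2^q\av{\Delta(t)^q}.
\]
Integrate up to $k\tau_l$ with the weight in (\ref{W}). By (\ref{window}) and (\ref{extend}) the first term gives at most $C_{k,\epsilon}G_*$. The second gives at most $C_k\epsilon^q\Theta G_*$, since $W(l,i)\le W(l,m)$ for $i\ge m$.

Altogether,
\[
\Theta\le C_{k,\epsilon}+\big(Ce^{-ck}+C\gamma^{-k/4}+C_k\epsilon^q\big)\Theta .
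\]
Choosing $k$ large and then $\epsilon$ small, we conclude that $\Theta\le C$. For $m-l\ge2k$, monotonicity and (\ref{late}) then give $W(l,m)\le CW(l+k,m-k)\le CG(l,m)$. For $m-l<2k$ both quantities are of order one. Inserting this into (\ref{upper}), (\ref{lower}) and (\ref{extend}), we reach the central estimate:
\begin{equation}
W(l,m)\asymp G(l,m),\qquad W(l,m)\asymp W(l,n)\,W(n,m),\qquad0\le l\le n\le m\le N .
\label{central}
\end{equation}
In particular, moving either index by one changes $W$ by a bounded factor.

By (\ref{limit}), $G(l,l+k)$ has a positive limit $A_k$ as $N\to\infty$. It does not depend on the damping, and hence, by rescaling, it does not depend on $l$. From (\ref{central}), $cA_jA_k\le A_{j+k}\le CA_jA_k$. Thus $CA_k$ is submultiplicative and $cA_k$ is supermultiplicative. Fekete's lemma gives an exponent $\eta_q$ with $A_k\asymp g^{-k\eta_q}$. So, for $N$ large enough depending on $m$,
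\begin{equation}
W(l,m)\asymp g^{-(m-l)\eta_q},\qquad\tilde W(l,m)\asymp g^{-(m-l)\zeta_q},
\label{exponents}
\end{equation}
where we define $\zeta_q=\tilde\eta_q$.

\vskip0.3cm
We can now treat the two experiments. For the forced one, (\ref{duality}) and H\"older's inequality give $\av{|\Phi_m|^q}\le C\tilde W(0,m)$ for every $m$. For $m\le N$ apply (\ref{park}) to the reversed flow, with $n=0$ and $T=2$, and let link 1 rest for one more unit of time. This gives the opposite bound, so
\begin{equation}
\av{|\Phi_m|^q}\asymp\tilde W(0,m).
\label{forced}
\end{equation}

For the decaying one, let $n$ be the smallest integer with $2\tau_n\le t$, or $m$ if that is smaller. This is the moving shell. For $m\ge1$ and $t\le1$ we have $n\ge1$; the case $m=0$ is immediate. We claim that
\begin{equation}
\|\phi_n(t)\|_q^q\asymp\|\phi(t)\|_q^q\asymp W(n,m),\qquad
\|\phi_j(t)\|_q\le C\omega_{n-1-j}W(n,m)^{1/q}\quad(j<n).
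\label{profile}
\end{equation}
For the lower bound, let link $n$ rest during $[0,t]$ and use (\ref{park}). If $n=m$, simply let links $m$ and $m+1$ rest. The bound for $j<n$ follows from (\ref{duhamel}), (\ref{cone}) and $\gamma^n\int\|y_n\|_qds\le CW(n,m)^{1/q}$.

For the upper bound on $\phi$ we may assume $n<m$. Write
\[
\phi=(R-R^n)e_m+\sum_{i=n+1}^m(R^{i-1}-R^i)e_m+R^me_m .
\]
By (\ref{duhamel}) the first term has norm at most $CW(n,m)^{1/q}$. By (\ref{duhamel}), (\ref{flush}) and H\"older's inequality, the $i$th term of the sum has norm at most $Ce^{-c\gamma^it}W(i,m)^{1/q}$. The last term obeys the same bound with $i=m$. Since $\gamma^it\ge\gamma^{i-n}$ and $W(i,m)\le C^{i-n}W(n,m)$, these bounds sum to the claim.

By independence, $I_q(t)^{1/q}$ lies between $\|\Phi_n\|_q\|\phi_n(t)\|_q$ and $\sum_j\|\Phi_j\|_q\|\phi_j(t)\|_q$. For $j<n$, the factor $\omega_{n-1-j}$ beats the exponential growth of $\|\Phi_j\|_q$. For $j\ge n$, (\ref{upper}), (\ref{tail}) and (\ref{central}) give $\tilde W(0,j)\le C\gamma^{-(j-n)/4}\tilde W(0,n)$. Hence $I_q(t)\asymp\tilde W(0,n)W(n,m)$. On the other hand $I_q(0)\asymp\tilde W(0,n)\tilde W(n,m)$. We have found
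\begin{equation}
\frac{I_q(t)}{I_q(0)}\asymp\frac{W(n,m)}{\tilde W(n,m)},
\label{ratio}
\end{equation}
uniformly in $\kappa$. With (\ref{exponents}), (\ref{forced}) and (\ref{profile}) this proves (\ref{laws}). For a reversible flow $W=\tilde W$, which proves (\ref{plateau}).

To prove (\ref{J}), note that by the Markov property
\[
J_q(t)=\Gamma(1+\tfrac q2)\Big\langle\Big(\int_t^\infty|\phi_0(s)|^2ds\Big)^{q/2}\Big\rangle .
\]
This is nonincreasing, and $J_q(0)\asymp W(0,m)$ as in (\ref{forced}). The bound on $\phi_0$ in (\ref{profile}) holds at all times $s\le t$ with the same $n$. Minkowski's inequality therefore gives
\[
J_q(0)^{1/q}-J_q(t)^{1/q}\le C\omega_{n-1}W(n,m)^{1/q}\le C^n\omega_{n-1}J_q(0)^{1/q}.
\]
Since $n\ge\log_\gamma(1/t)$ for $t\ge\tau_m$, statement (i) follows.

The forcing entered only through (\ref{forced}). For a general $f$ we have $\Phi_m^*=\int_0^\infty\tilde y_0(t)f^*(-t)dt$, and Minkowski's inequality gives the upper bound. For the lower bound as $N\to\infty$, (\ref{limit}) and (\ref{flush}) allow us to use the terminal damping. Fix a state $x$ with $w(x)\ne0$. In the reversed flow, let link 2 rest during $[3,6]$. Let link 1 rest during $[2,6]$, except for one visit to $\pm x$ that starts at $s\in[3,4]$ and lasts a time $r\le1$.

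On this event $s$ is uniform and independent of everything else, and the field at time 6 does not depend on it. During $[3,6]$, $\tilde y_0(t)$ equals $\tilde y_0(2)\cos\alpha_s(t)$ plus a term that is odd in the sign of $x$, where $\alpha_s(t)=\gamma|w(x)|\min\{(t-s)_+,r\}$. Compare two independent draws $s,s'$, average over the sign, and use (\ref{park}):
\[
\av{|\Phi_m|^q}\ge c\,\tilde G(0,m)\Big\langle\Big|\int_3^6(\cos\alpha_s-\cos\alpha_{s'})f^*(-t)\,dt\Big|^q\Big\rangle .
\]
The last average does not depend on $m$ or $N$. If it vanished, differentiating in $s$ and then in $r$ would give $f=0$. This proves universality.

\vskip0.3cm
We turn to the values of the exponents, starting with $q=2$. Put $U(l)=\gamma^{N-l}W(l,N)$ and $x_j=\int_0^\infty\langle|R^l_{lj}|^2\rangle dt$. By (\ref{central}), $x_j\asymp\tau_jU(l)/U(j)$ for $l\le j\le N$. Also, $x_j$ is the time-integrated energy in shell $j$ when the reversed flow starts from $e_l$. All this energy is dissipated, so $2\sum_jd_jx_j=1$. The term $j=N$ gives $U(l)\le C$.

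Now choose $l$ to minimize $U$, so that $x_j\le C\tau_j$. By (\ref{damping}) the shells $j<N-k$ dissipate at most $C\rho^k$, which is below $1/2$ for a fixed large $k$. We know that $U(j)\ge c_k$ for $j\ge N-k-1$. If $l<N-k$, at least half of the energy crosses the link $n=N-k$, whence $1/2\le C\gamma^n(x_{n-1}+x_n)\le C_kU(l)$. So $U\asymp1$, and
\begin{equation}
W(l,m)\asymp\tilde W(l,m)\asymp\gamma^{-(m-l)}\qquad(q=2).
\label{second}
\end{equation}
This gives $\zeta_2=\eta_2=z$, and (\ref{plateau}) at second order for every chain.

That the conservation is not exact is seen from a short-time expansion, like the one used for particle pairs in \cite{FF}. Let $F_n\asymp\gamma^{-n}$ be the limit of $\av{|\Phi_n|^2}$ as $\kappa\to0$. In this limit, uniformly in $m$,
\[
I_2(s\tau_m)-I_2(0)=s^2\av{|w|^2}\big[F_{m-1}-F_m-\gamma^2(F_m-F_{m+1})\big]+O(s^3F_m).
\]
Uniform convergence of $I_2(t)/I_2(0)$ to 1 would make the bracket $o(\gamma^{-m})$. The sequence $\gamma^{2m}(F_{m-1}-F_m)$ would then have increments $o(\gamma^m)$, and so be $o(\gamma^m)$ itself. This forces $F_m=o(\gamma^{-m})$, a contradiction. Statement (iii) is proved.

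The anomaly comes from rare sequences of well-timed bursts. Use the terminal damping, with $N$ large. Fix $x$ with $w(x)\neq0$ and put $\lambda=\pi/(2|w(x)|)$. If its neighbors rest, a visit of link $j$ to $x$ of length $\lambda\tau_j$ exchanges the shells $j-1$ and $j$. Let $t_j=B\tau_j$, with $B\ge2$ and $(\gamma-1)B\ge1+\lambda$. Let $\cK_j$ be the event that link $j$ rests during $[0,t_{j-2}]$, except for one visit to $x$ that starts in $[t_j,t_j+\tau_j]$ and lasts between $(1-\epsilon)\lambda\tau_j$ and $\lambda\tau_j$. Its probability does not depend on $j$ and is at least $c\epsilon$.

On $\cE_n=\cK_n\cap\dots\cap\cK_{n-\ell+1}$ the visits occur one after another. If link $n+1$ rests during $[t_n,t_{n-1}]$, they carry the amplitude $y_n(t_n)$ to shell $n-\ell$, with a factor of modulus at least $\cos^\ell(\pi\epsilon/2)$. Taking $n=\ell=m$ gives $g^{-\eta_q}\ge c\epsilon\cos^q(\pi\epsilon/2)$, with $c$ independent of $q$. The choice $\epsilon=q^{-1/2}$ proves $\eta_q\le\frac12\log_gq+C$.

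Suppose now that $\eta_q\ge qz/2$ for some $q>2$. Let $Q=\gamma^m|y_0(t)|^2$, with $t$ uniform on $[0,\gamma B+3]$. Then $\av Q\le\|Q\|_{q/2}\le C_1$ for all $m$. For $\ell<n\le m$ apply (\ref{glue}) at second order, joining at shell $n-\ell$, with $T=t_{n-\ell-1}$, $\delta=\tau_{n-\ell}$ and $\cB=\cE_n$. Together with (\ref{park}) and (\ref{second}) it gives
\[
\av{Q;\cE_n}\ge c\,\gamma^m\gamma^{-(n-\ell)}\gamma^{-(m-n)}\cos^{2\ell}(\pi\epsilon/2)\,p_\ell
=c\,[\gamma\cos^2(\pi\epsilon/2)]^\ell p_\ell ,
\]
where $p_\ell$ is the probability of $\cE_n$ and $c$ does not depend on $\ell$. Fix $\epsilon$ and then $\ell$ so that this exceeds $(C_1+1)p_\ell$.

Let $S$ be the average of the centered indicators of $\cE_n$ over $n=2\ell,3\ell,\ldots\le m$. Then $\av{QS}\ge p_\ell$. But these events involve different links and are independent, so $\av{QS}\le C_1\|S\|_{q/(q-2)}\to0$ as $m\to\infty$. This contradiction proves $\eta_q<qz/2$. Both bounds apply to $\zeta_q=\tilde\eta_q$, and (ii) is complete.

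\vskip0.3cm
It remains to exhibit a flow for which the two exponents differ. The idea is to let each link fire a strong burst, followed at once by a flurry of weak ones. Whatever the burst has sent toward large scales is drained back by the flurry. In the reversed flow the flurry comes first and does no harm.

Fix $q>2$, a small $\theta$, $K=\theta^{-q}$, and then a large $\gamma\ge K/\theta$. In this part constants depend only on $q$, unless they carry a subscript. The states are the rest $o$, a pause $p$ with $w=0$, strong bursts $a$ with $w=\pm\gamma$, and weak bursts $b$ with $w=\pm\theta\gamma$. The sign is drawn by a fair coin on entering a burst. We specify the chain by its unnormalized stationary weights and fluxes; a jump rate is the flux divided by the weight of the state being left. The weights are
\begin{equation}
o:1,\qquad p:\theta,\qquad a:1/\gamma,\qquad b:K/\gamma .
\label{chain}
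\end{equation}
There is a flux $1$ around the cycle $o\to a\to p\to o$, and a flux $K$ in each direction between $p$ and $b$. We add a flux $\theta$ in each direction between $o$ and each of $p,a,b$. The fluxes balance, and the chain belongs to our class. The total exit rates are at most $4$ from $o$, between $K/\theta$ and $3K/\theta$ from $p$, and between $\gamma$ and $2\gamma$ from a burst. We use the terminal damping.

Consider first the reversed chain, whose fluxes are transposed. It jumps from $p$ to $a$ at rate $1/\theta$, and always from $a$ to $o$. Ask each link $j\le m$ to stay in $p$ from time $0$ until it enters $a$ at a time in $[\tau_{j+1},2\tau_{j+1}]$. Ask it to stay there for between $\tau_{j+1}/2$ and $\tau_{j+1}$, and then to rest until $3\tau_j$. This has probability at least $c\,\theta\cdot(\theta\gamma)^{-1}=c/\gamma$ per link. Let link $m+1$ rest until $3\tau_{m+1}$. Since $\gamma\ge3$, each burst occurs while the two neighboring links vanish, and transmits a fraction at least $\sin\frac12$ of the amplitude. Hence
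\begin{equation}
g^{-\zeta_q}\ge c/\gamma .
\label{reversedbound}
\end{equation}

For the original chain put $\Psi_j(t)=\sup_\sigma\av{|R^{j-1}(t\tau_j)|^q}_\sigma$, which is submultiplicative in $t$. We show by downward induction that $\Psi_j(2)\le1/2$, and hence $\Psi_j(t)\le2^{1-t/2}$. The start is $\Psi_{M+1}(t)=e^{-qt}$. Along the way we obtain
\begin{equation}
\av{|R^{j-1}(2\theta\tau_j)|^q}_\sigma\le\varepsilon(\theta)\qquad\text{whenever }\sigma_j\ne o,
\label{drain}
\end{equation}
where $\varepsilon(\theta)\to0$ as $\theta\to0$, provided $\gamma\ge\gamma_0(\theta)$.

Assume the claim for $j+1$, and measure time in units of $\tau_j$. Let $r=\lceil\theta^{-1-q/2}\rceil$, so that $r\theta^2\to\infty$ and $r/K\to0$. Started from $p$, link $j$ performs $r+1$ pauses separated by $r$ weak bursts with probability $1-O(r/K)$. Their mean total duration is $O(r\theta/K)$, so they end before time $\theta$ with probability $1-o(1)$. During a pause the propagator is $1\oplus R^j$. The norm of the propagator over the whole flurry is therefore at most
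\begin{equation}
\prod_{i=1}^r|\chi_i|+\sum_{\text{pauses}}|R^j| ,
\label{flurry}
\end{equation}
where $\chi_i$ is the entry $(j-1,j-1)$ of the propagator over the $i$th burst. The lengths of the pauses have a law independent of $\gamma$. By the induction hypothesis, the sum in (\ref{flurry}) thus tends to zero in probability as $\gamma\to\infty$, uniformly in $j$ and $\sigma$.

Call a burst {\em clean} if it lasts between $1/(2\gamma)$ and $1/\gamma$ and link $j+1$ rests throughout. Given the history before the preceding pause, this has probability at least $c$. Indeed, the pause lasts at least $1/\gamma$ with probability at least $c$, and this is one unit of time for link $j+1$. From any state that link reaches $o$ in a mean time $O(\theta)$ of its own units, and leaves it at a rate of at most 4.

During a clean burst $\chi$ solves $\ddot\chi+d\dot\chi+\theta^2\gamma^2\chi=0$, with $\chi(0)=1$, $\dot\chi(0)=0$ and $d\in\{0,\gamma\}$. Equivalently,
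\[
1-\chi(s)=\theta^2\gamma^2\int_0^s\!\int_0^{s'}e^{-d(s'-s'')}\chi(s'')\,ds''ds' .
\]
From $|\chi|\le1$ we get $\chi\ge1/2$, and then $\chi\le1-c\theta^2$ at the end of the burst. The number of clean bursts dominates a binomial variable with parameters $r$ and $c$. Since $r\theta^2\to\infty$, the product in (\ref{flurry}) tends to zero in probability.

From $a$ or $b$ the link reaches $p$ before time $\theta$ with probability $1-o(1)$. This proves (\ref{drain}). From $o$ it leaves before time 1 with probability at least $1-1/e$. So $\Psi_j(2)\le1/e+\varepsilon(\theta)\le1/2$, which closes the induction.

Finally, (\ref{duhamel}) gives $y_{j-1}(t)=i\int_0^tR^{j-1}_{j-1,j-1}(t,s)h_j(s)y_j(s)\,ds$. Here $y_j(s)$ is independent of link $j$, and $\av{|w|^q}\le\gamma^{q-1}(1+K\theta^q)=2\gamma^{q-1}$. Whenever $h_j(s)\ne0$, (\ref{drain}) applies from time $s$, and afterwards the bound on $\Psi_j$ does. Minkowski's inequality gives
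\[
\int_0^\infty\|y_{j-1}\|_q\,dt\le\varepsilon'\gamma^{1-1/q}\int_0^\infty\|y_j\|_q\,dt,\qquad\varepsilon'=C\big(\theta+\varepsilon(\theta)^{1/q}\big).
\]
Iterate this from $\int\|y_m\|_qdt\le C\tau_m$. By (\ref{park}) with $T\in[2,3]$, $\int\|y_0\|_qdt\ge c_{\theta,\gamma}G(0,m)^{1/q}$. Letting $m\to\infty$,
\begin{equation}
g^{-\eta_q}\le\varepsilon'^{\,q}/\gamma .
\label{forwardbound}
\end{equation}
For small $\theta$, (\ref{reversedbound}) and (\ref{forwardbound}) give $\zeta_q<\eta_q$. Choosing $g=\gamma^{1/z}$ proves (iv).

\vskip0.3cm
In conclusion, statistical conservation laws survive a finite correlation time of the velocity, but in a modified form. The preserved structure depends on the instantaneous velocity, and its mean is the forced correlation function of the reversed flow. The integrals proposed in \cite{ABCPV} have a plateau at order $q$ precisely when the exponent of that order is unchanged by time reversal. In our class this is guaranteed at second order, and at all orders for reversible flows. It does not follow from stationarity, passivity and Kolmogorov scaling alone.

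Our counterexample uses a large shell ratio, and we have not constructed one with $g=2$. The Sabra velocity of \cite{ABCPV}, whose shells are correlated and multifractal, lies outside our class. Of the results above only the duality (\ref{duality}) applies to it. That flow is irreversible, so the plateaus observed there may express a further property of it, or a difference of exponents too small to resolve. Driving the forced field with a recorded velocity and with its reversal would distinguish the two possibilities.

\end{document}
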